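\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\mcsp}{\mathrm{MCSP}}
\newcommand{\copies}{{\bf Copies}}
\newcommand{\Ex}{\mathbb{E}}
\title{Non-deterministic branching programs with bounded repetition need
exponential size to solve the Minimum Circuit Size Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that non-deterministic read-once branching programs for the Minimum
Circuit Size Problem (MCSP) on truth tables of length $N$ have size
$2^{\Omega(N)}$. This is optimal, and the best previous bound was
$N^{\Omega(\log\log N)}$. More generally, we obtain the bound $2^{N/2^{O(k)}}$
for syntactic non-deterministic read-$k$-times programs, which remains
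exponential for logarithmic repetition. For each fixed $k$ and each threshold
$s$ between $\log^2 N$ and $(1-\Omega(1))N/\log N$, we show that the optimal
size is $2^{\Theta(s\log s)}$. We also prove that general deterministic
branching programs cannot solve MCSP in linear time and sublinear space.
\end{abstract}

\section{Introduction}
The Minimum Circuit Size Problem ($\mcsp$) \cite{KC} asks whether a Boolean
function of $n$ variables, given by its truth table of length $N=2^n$, has a
circuit with at most $s$ gates. We write $\mcsp[s]$ when the threshold $s$ is
fixed. This paper determines the complexity of the problem for syntactic
non-deterministic read-$k$-times branching programs ($k$-{\sc nbp}s). We prove
that every $k$-{\sc nbp} for $\mcsp$ has size at least $2^{N/c^k}$, where $c$
is an absolute constant. A decision tree of size $2^{O(N)}$ solves the
problem, so for every fixed $k$ the answer is $2^{\Theta(N)}$.

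The previous record is due to Glinskih and Riazanov \cite{GR22}, who proved
the bound $N^{\Omega(\log\log N)}$ for $k=1$. They later obtained the same
bound for several other minimisation problems \cite{GR25}. Their proof adapts
a reduction of Ilango \cite{Ilango}, which relies on an exact description of
certain circuits with $O(n)$ gates. There are only $N^{O(\log\log N)}$
functions with circuits of that size, so no better bound holds at such
thresholds. We know of no earlier super-polynomial lower bound for
$k$-{\sc nbp}s solving $\mcsp$ with $k\geq 2$.

More was known about the complement of the problem. Cheraghchi, Hirahara,
Myrisiotis and Yoshida \cite{CHMY} proved an exponential lower bound for
\emph{co}-non-deterministic read-once programs. Such a program certifies a
dense set of hard truth tables, and a hitting set generator finds an easy
table in that set. This reasoning does not apply to a non-deterministic
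program, which only has to cover the sparse set of easy tables. These results
leave two questions open: (i) does $\mcsp$ require $1$-{\sc nbp}s of
exponential size? (ii) does the problem remain hard when variables may be read
repeatedly? We answer both affirmatively. For (ii), the repetition may be as
large as $(\log N)/5$, and the answer also holds for the complement. Up to the
constant factor, this is the range of repetition covered by the classical
lower bounds of Borodin, Razborov and Smolensky \cite{BRS} for specially
constructed functions.

For fixed $k$ we also determine the dependence on the threshold. If $\eta>0$
is fixed and $n^2\leq s\leq(1-\eta)N/n$, then the smallest $k$-{\sc nbp} for
$\mcsp[s]$ has size $2^{\Theta(s\log s)}$. Thus, up to a polynomial, it is
optimal to store a list of all the easy truth tables.

For branching programs with no restriction on repetition, the known size lower
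bounds for $\mcsp$ are $N^{2-o(1)}$ in the deterministic case \cite{CKLM} and
$N^{3/2-o(1)}$ in the non-deterministic case \cite{CHMY}. They do not exclude
an algorithm working in linear time and logarithmic space. We show that
deterministic programs of length $O(N)$ need size $2^{\Omega(N)}$, which
excludes deterministic algorithms with time $O(N)$ and space $o(N)$. This part
uses the rectangle theorem of Ajtai \cite{Ajtai} and of Beame, Saks, Sun and
Vee \cite{BSSV}.

Background on branching programs and on the circuit size estimates used below
can be found in \cite{Jukna}.

\paragraph{Overview of result.}
The proof never examines the structure of a minimum circuit. We match some
entries of the truth table, called \emph{copies}, with other entries, and
require matched entries to be equal. If the matching has a small circuit, then
the copies add almost nothing to the circuit size of the table.

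A small $k$-{\sc nbp} is a union of few \emph{boxes}, each of which is a
conjunction of tests on small sets of entries \cite{BRS}. We construct a
matching with a small circuit such that, in every box, most matched pairs are
not seen together by any test. A box that accepts many tables with correct
copies must then accept many tables in which a $4^{-k}$ fraction of these
pairs hold independent values. For small $k$ this produces more accepted
tables than there are circuits of size $s$. The comparison is possible because
Lupanov's upper bound matches Shannon's counting bound, including the leading
constant.

When $k$ is larger than about $\log\log N$, the gain is smaller than the error
term in Lupanov's bound. We then release the copies in many rounds, using the
program for a suitable threshold in each round. Circuit size is concentrated
around its mean, so a round can change the mean only slightly. Releasing all
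the copies, however, nearly doubles it. The combination of concentration of
circuit size with a hybrid argument was used before by Golovnev et al.\
\cite{GIIKKT} for constant-depth circuits. Their hybrid changes the bias of
the entries, whereas ours changes the dependencies between them, in an order
dictated by the programs.

We remark that for large $k$ this argument shows that \emph{some} threshold is
hard. We prove hardness of every threshold in the range above only for
$k\leq(\log\log s)/3$.

\paragraph{Structure of the paper.}
Section \ref{sec:prelim} fixes notation and lists the known results that we
use. Section \ref{sec:main} states two auxiliary theorems and derives the
lower bounds for $k$-{\sc nbp}s from them. The matching is constructed in
Section \ref{sec:pairing}, and the release of copies is analysed in Section
\ref{sec:release}. Section \ref{sec:time} treats programs of linear length.
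Two standard lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}
Logarithms are to base $2$. The distance between strings is the Hamming
distance. The \emph{density} of a subset of $\{0,1\}^d$ is its size divided by
$2^d$.

{\bf Truth tables and circuits.}
Throughout, $N=2^n$, and $x\in\{0,1\}^N$ is identified with the function
$i\mapsto x_i$, where $0\leq i<N$ is written in binary. We denote by $C(x)$
the least number of gates in a circuit for $x$ over the full binary basis.
For an integer $s$, $\mcsp[s]$ accepts $x$ if and only if $C(x)\leq s$. One
entry of a table can be flipped with $n$ additional gates, so
\begin{equation}\label{eq:lip}
|C(x)-C(x')|\leq n\cdot\mathrm{dist}(x,x').
\end{equation}

\begin{proposition}[{\bf Classical estimates}]\label{prop:circuits}
The following statements hold.
\begin{enumerate}
\item (Shannon \cite{Shannon}; see \cite{Jukna}.) For $s\geq n$, at most
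$2^{s\log s+O(s)}$ tables $x$ have $C(x)\leq s$.
\item (Lupanov \cite{Lupanov}; see \cite{LS}.) Every function of $m$ variables
has a circuit of size $(1+O(\log m/m))2^m/m$.
\item (Pippenger \cite{Pippenger}.) For fixed $0<p\leq 1/2$, every function of
$m$ variables with at most $p2^m$ ones has a circuit of size
$(H(p)+o(1))2^m/m$, where $H$ is the binary entropy.
\end{enumerate}
\end{proposition}

The first two estimates also hold over the De Morgan basis, and they are the
only ones whose leading constants matter. Hence all our results hold over that
basis too.

A \emph{lookup circuit} for $y\in\{0,1\}^t$ outputs $y_i$ when given
$0\leq i<t$ in binary.

\begin{lemma}\label{lem:lookup}
There is a constant $\gamma>0$ such that the following hold for all
sufficiently large $t$.
\begin{enumerate}
\item Every $y\in\{0,1\}^t$ has a lookup circuit of size at most
\[
\Lambda(t)=\left(1+O\left(\frac{\log\log t}{\log t}\right)\right)\frac{t}{\log t}.
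\]
\item If $y$ has at most $\gamma t$ ones, then size $t/(2\log t)$ suffices.
\end{enumerate}
\end{lemma}

{\bf Branching programs.}

\begin{definition}[{\bf Read-$k$-times {\sc nbp}}]
A \emph{non-deterministic branching program} ({\sc nbp}) $Z$ is a directed
acyclic multigraph with two distinct vertices designated as its start and its
end. Each edge is unlabelled or carries a literal. An input is \emph{accepted}
if it satisfies all the literals on some start-end path. We call $Z$ a
$k$-{\sc nbp} if no start-end path, consistent or not, has more than $k$
occurrences of the same variable. The \emph{size} $|Z|$ is the number of
vertices plus the number of edges.
\end{definition}

Substituting constants for variables increases neither $k$ nor the size. In
particular, a lower bound for any single $\mcsp[s]$ is a lower bound for
$\mcsp$. A program with $v$ vertices on $N$ variables needs only $O(Nv^2)$
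edges, so our exponential bounds also apply to the number of vertices.

\begin{definition}[{\bf Box}]
A \emph{$(k,b)$-box} on $M$ variables is a set
\[
B=\{x\in\{0,1\}^M : x|_{S_j}\in A_j \text{ for all } j\},
\]
where $S_1,S_2,\dots$ are sets of at most $b$ variables, every variable
belongs to at most $k$ of them, and $A_j\subseteq\{0,1\}^{S_j}$. The sets
$S_j$ are part of the description of $B$ and are called its \emph{views}.
\end{definition}

\begin{lemma}[{\bf Borodin, Razborov and Smolensky \cite{BRS}}]\label{lem:brs}
Let $Z$ be a $k$-{\sc nbp} on $M$ variables and let $b\geq1$ be an integer.
The set accepted by $Z$ is a union of at most $|Z|^{kM/b}$ $(k,b)$-boxes.
\end{lemma}

Lemmas \ref{lem:lookup} and \ref{lem:brs} are proved in the Appendix.

{\bf Concentration.}
Let $f$ be a function of $d$ independent random variables, and suppose that
changing one variable changes $f$ by at most $\ell$. McDiarmid's inequality
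\cite{McD} states that, for $t>0$, each of the events $f\geq\Ex f+t$ and
$f\leq\Ex f-t$ has probability at most $\exp(-2t^2/(d\ell^2))$.

\begin{lemma}\label{lem:conc}
Let $f$ be as above and let $\delta>0$.
\begin{enumerate}
\item If $\Pr(f\leq u)\geq\delta$, then
$\Ex f\leq u+\ell\sqrt{d\log(1/\delta)}$.
\item If $\Pr(f\geq u)\geq\delta$, then
$\Ex f\geq u-\ell\sqrt{d\log(1/\delta)}$.
\item Any two subsets of $\{0,1\}^d$ of density at least $\delta$ are at
distance at most $2\sqrt{d\log(1/\delta)}$ from each other.
\end{enumerate}
\end{lemma}

{\bf Proof.}
The first two statements follow by solving McDiarmid's inequality for $t$. For
the third, let $f$ be the distance from a uniform string to the first set.
Apply the first statement with $u=0$, and the second with $u$ equal to the
distance between the sets.
$\blacksquare$

\section{The main result}\label{sec:main}
{\bf Strategy of the proof.}
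We work with linear spaces of truth tables defined by equalities between pairs
of entries. We need two properties.
\begin{enumerate}
\item The pairs can be chosen so that the equalities are cheap for a circuit
to exploit, while few pairs lie within a view of any given box.
\item If a box is dense in such a space, then it stays dense after a suitable
large set of equalities is dropped.
\end{enumerate}
The first property must hold for all the boxes of the program at once. A
small family of candidate pairings would not suffice, because a
non-deterministic program could guess which one is in use.

\begin{definition}[{\bf Copies and pairings}]
Let $T\leq L$ be positive integers with $M=L+T\leq N$. We identify
$\{0,1\}^M$ with the truth tables that vanish at all positions $i\geq M$. Put
$\copies=\{L,\dots,L+T-1\}$. A \emph{pairing} is a bijection
$h:\copies\to\{0,\dots,T-1\}$. A copy $v$ is \emph{exposed} by a box on $M$
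variables if some view of the box contains both $v$ and $h(v)$.
\end{definition}

\begin{definition}[{\bf The spaces $V_P$}]
For a pairing $h$ and a set $P\subseteq\copies$, let
\[
V_P=\{x\in\{0,1\}^M : x_v=x_{h(v)} \text{ for all } v\in\copies\setminus P\}.
\]
The copies in $P$ are \emph{released} and the others are \emph{tied}. We
denote by $\mu_P$ the uniform distribution on $V_P$. Note that
$|V_P|=2^{L+|P|}$.
\end{definition}

\begin{theorem}\label{th:pairing}
There is an absolute constant $a\geq1$ such that the following holds. Let
$0<\varepsilon<1$, let $D\geq(4k/\varepsilon)^a$ be a power of $8$, and let
$T=Dq^2$ be sufficiently large, where $q$ is an integer and $D\leq\sqrt T$.
Let $b\leq\varepsilon T/(4k)$, and let ${\bf B}$ be a family of at most
$2^{\varepsilon^2T/(4D)}$ $(k,b)$-boxes on $M=L+T$ variables. Then there is a
pairing with the following properties.
\begin{enumerate}
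\item Every box of ${\bf B}$ exposes at most $\varepsilon T$ copies.
\item Every $x\in V_\emptyset$ satisfies
\[
C(x)\leq\Lambda(L)+O\left(\frac{T}{\sqrt D\,\log T}\right)+O(n),
\]
where the implied constants are absolute.
\end{enumerate}
\end{theorem}

Section \ref{sec:pairing} contains the proof of Theorem \ref{th:pairing}.

\begin{theorem}\label{th:release}
Fix a pairing. Let $B$ be a $(k,b)$-box and let $W$ be a set of copies that
are not exposed by $B$. There is a set $Q\subseteq W$ with $|Q|\geq4^{-k}|W|$
such that the following hold for every $P\subseteq\copies\setminus Q$.
\begin{enumerate}
\item $\mu_{P\cup Q}(B)\geq\mu_P(B)^2$.
\item If $\mu_{P\cup Q}(B)\geq\delta>0$, then a table drawn from $\mu_P$ is
within distance $2\sqrt{N\log(4/\delta)}$ of $B$ with probability at least
$\delta^2/8$.
\end{enumerate}
\end{theorem}

Section \ref{sec:release} contains the proof of Theorem \ref{th:release}. We
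first apply the two theorems to an individual threshold.

\begin{theorem}\label{th:fixed}
There is an absolute constant $c$ such that the following holds for every
$0<\eta<1$ and all sufficiently large $n$. If $n^2\leq s\leq(1-\eta)N/n$ and
$1\leq k\leq(\log\log s)/3$, then every $k$-{\sc nbp} $Z$ for $\mcsp[s]$
satisfies
\[
\log|Z|\geq\frac{\eta^2\,s\log s}{c^k}.
\]
\end{theorem}

{\bf Proof.}
Put $E=s\log s$ and $\theta=4^{-k}$. Then $E\leq(1-\eta)N$ and
$\theta\geq(\log s)^{-2/3}$. Let $\varepsilon=1/2$, and let $D$ be the least
power of $8$ with
\[
D\geq\max\{(8k)^a,\;K/\theta^2\},
\]
where $K\geq1$ is an absolute constant chosen below. Thus $D=2^{O(k)}$, which
is at most polylogarithmic in $s$. Let $q$ be the largest integer with
$Dq^2\leq\eta E/2$, and set
\[
T=Dq^2,\qquad L=\lfloor(1-\eta\theta/20)E\rfloor,\qquad
b=\lfloor T/(8k)\rfloor .
\]
For large $n$ we have $s\leq\eta E/3\leq T\leq L$, $D\leq\sqrt T$ and
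$M=L+T\leq(1+\eta/2)E\leq N$.

Substitute zeros for the entries at positions $i\geq M$. By Lemma
\ref{lem:brs}, the set $\{x\in\{0,1\}^M:C(x)\leq s\}$ is the union of a family
${\bf B}$ of $(k,b)$-boxes with
\[
\log|{\bf B}|\leq(kM/b)\log|Z|=O(k^2/\eta)\log|Z|.
\]
It is enough to show that $\log|{\bf B}|>T/(16D)$, since this gives
$\log|Z|=\Omega(\eta^2E/(k^2D))$. Assume the opposite, and take the pairing
provided by Theorem \ref{th:pairing}.

We check that $Z$ accepts all of $V_\emptyset$. Since $L,T\geq s$, every
$x\in V_\emptyset$ satisfies
\[
\frac{C(x)}{s}\leq
1-\frac{\eta\theta}{20}
+O\left(\frac{\log\log s}{\log s}\right)
+O\left(\frac{\eta\theta}{\sqrt K}\right)
+O\left(\frac ns\right).
\]
Choose $K$ so that the second error term is at most $\eta\theta/40$. The other
two error terms are $o(\theta)$. Hence $C(x)\leq s$.

It follows that some $B\in{\bf B}$ has $\mu_\emptyset(B)\geq1/|{\bf B}|$. At
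least $T/2$ copies are not exposed by $B$. Theorem \ref{th:release} gives a
set $Q$ of at least $\theta T/2$ copies with $\mu_Q(B)\geq1/|{\bf B}|^2$.
Therefore
\[
\log|B|\geq L+\frac{\theta T}{2}-\frac{T}{8D}
\geq L+\frac{\theta T}{4}
\geq\left(1+\frac{\eta\theta}{30}\right)E-1 .
\]
All the tables of $B$ have circuits of size at most $s$, so
$\log|B|\leq E+O(s)$ by Proposition \ref{prop:circuits}. As
$\theta E\geq s(\log s)^{1/3}$, this is a contradiction for large $n$.
$\blacksquare$

The prefix tree of the accepted tables gives a deterministic read-once program
for $\mcsp[s]$ of size $N\cdot2^{s\log s+O(s)}$. So, for fixed $k$ and $\eta$,
the optimal size in Theorem \ref{th:fixed} is $2^{\Theta(s\log s)}$. We now
turn to larger repetition.

\begin{theorem}\label{th:log}
There is an absolute constant $c$ such that the following holds for all
sufficiently large $n$ and all $k\geq1$. There are thresholds $s$ and $s'$
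such that every $k$-{\sc nbp} $Z$ for $\mcsp[s]$, and every $k$-{\sc nbp} $Z$
for the complement of $\mcsp[s']$, satisfies
\[
\log|Z|\geq\frac{N}{16^k\,n^c}.
\]
\end{theorem}

{\bf Proof.}
Since $|Z|\geq2$, we may assume that $k\leq n$. Let $\varepsilon=n^{-3}$, and
let $D$ be the least power of $8$ with $D\geq(4n^4)^a$. Let $q$ be the largest
integer with $2Dq^2\leq N$, and set
\[
L=T=Dq^2=(1/2-o(1))N,\qquad b=\lfloor\varepsilon T/(4k)\rfloor .
\]
Then $kM/b\leq16n^5$.

The two lower bounds begin in the same way. In the first case, suppose that
$\mcsp[s]$ has a $k$-{\sc nbp} of size at most $R$ for every
$s\in\{0,\dots,N\}$. In the second case, suppose the same about the
complements. Put $\rho=17n^5\log R$. We must show that
$\rho\geq N/(16^kn^{O(1)})$.

Restrict the $N+1$ programs to $\{0,1\}^M$ and apply Lemma \ref{lem:brs} to
each. This gives at most $2^\rho$ boxes in total. If
$\rho>\varepsilon^2T/(4D)$, we are done. Otherwise, fix a pairing provided by
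Theorem \ref{th:pairing} for the family of all these boxes. Define
\[
\kappa(P)=\Ex_{x\sim\mu_P}\,C(x).
\]
By Theorem \ref{th:pairing}, $\kappa(\emptyset)\leq(1/2+o(1))N/n$. By
Proposition \ref{prop:circuits}, at most $2^{(0.9+o(1))N}$ of the
$2^{(1-o(1))N}$ tables in $V_{\copies}$ have $C(x)\leq0.9N/n$. Consequently,
\begin{equation}\label{eq:gap}
\kappa(\copies)-\kappa(\emptyset)\geq\frac{N}{5n}.
\end{equation}
Proposition \ref{prop:circuits} also gives $\kappa(P)=\Theta(N/n)$ for every
$P$, because $|V_P|\geq2^T$. Hence the thresholds chosen below lie in
$\{0,\dots,N\}$.

We record two consequences of \eqref{eq:lip}. First, if $P\subseteq P'$, then
overwriting $x_v$ by $x_{h(v)}$ for $v\in P'\setminus P$ transforms $\mu_{P'}$
into $\mu_P$. So
\begin{equation}\label{eq:few}
|\kappa(P')-\kappa(P)|\leq n\,|P'\setminus P|.
\end{equation}
Second, a table drawn from $\mu_P$ is determined by at most $N$ independent
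bits, each of which affects at most two entries. So Lemma \ref{lem:conc}
applies to $C$ with $d=N$ and $\ell=2n$.

{\bf Programs for $\mcsp$.}
Start with $P=\emptyset$, and repeat the following round while more than
$2\varepsilon T$ copies are tied. Put $s=\lceil\kappa(P)+2n\sqrt N\rceil$. By
Lemma \ref{lem:conc}, $\mu_P(C\leq s)\geq1/2$. Hence the program for
$\mcsp[s]$ has a box $B$ with $\mu_P(B)\geq2^{-\rho-1}$. Let $W$ be the set of
tied copies that are not exposed by $B$. It contains at least half of the tied
copies. Take $Q\subseteq W$ from Theorem \ref{th:release}. Then
\[
\mu_{P\cup Q}(C\leq s)\geq\mu_{P\cup Q}(B)\geq2^{-2\rho-2},
\]
and Lemma \ref{lem:conc} yields
\[
\kappa(P\cup Q)\leq s+2n\sqrt{N(2\rho+2)}\leq\kappa(P)+O(n\sqrt{N\rho}).
\]
Replace $P$ by $P\cup Q$.

A round multiplies the number of tied copies by at most $1-4^{-k}/2$, so there
are $O(4^k\log n)$ rounds. By \eqref{eq:few}, releasing the copies that remain
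tied after the last round changes $\kappa$ by at most
$2\varepsilon Tn\leq N/n^2$. Altogether,
\begin{equation}\label{eq:drift}
\kappa(\copies)-\kappa(\emptyset)\leq
O\left(4^k\,n\log n\,\sqrt{N\rho}\right)+\frac{N}{n^2}.
\end{equation}

{\bf Programs for the complement.}
Start with $P=\copies$, and repeat the following round while
$|P|>2\varepsilon T$. Put $s=\lfloor\kappa(P)-2n\sqrt N\rfloor-1$. By Lemma
\ref{lem:conc}, $\mu_P(C>s)\geq1/2$. Hence the program for the complement of
$\mcsp[s]$ has a box $B$ with $\mu_P(B)\geq2^{-\rho-1}$. Let $W$ be the set of
copies in $P$ that are not exposed by $B$, so that $|W|\geq|P|/2$. Take
$Q\subseteq W$ from Theorem \ref{th:release}, and apply the second statement
of that theorem to $P\setminus Q$. Together with \eqref{eq:lip}, it gives
\[
\mu_{P\setminus Q}\left(C\geq s-2n\sqrt{N(\rho+3)}\right)\geq2^{-2\rho-5}.
\]
By Lemma \ref{lem:conc},
$\kappa(P\setminus Q)\geq\kappa(P)-O(n\sqrt{N\rho})$. Replace $P$ by
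$P\setminus Q$. There are again $O(4^k\log n)$ rounds, and \eqref{eq:few}
accounts for the copies that remain released. So \eqref{eq:drift} holds in
this case too.

In both cases, \eqref{eq:gap} and \eqref{eq:drift} imply that
$\rho=\Omega(N/(16^kn^4\log^2n))$.
$\blacksquare$

In particular, for $k\leq(\log N)/5$ both $\mcsp$ and its complement require
$k$-{\sc nbp}s of size $2^{N^{1/5-o(1)}}$. Combining the last two theorems
removes the polylogarithmic loss for $\mcsp$ itself.

\begin{corollary}\label{cor:main}
There is an absolute constant $c$ such that, for all sufficiently large $n$
and all $k\geq1$, every $k$-{\sc nbp} for $\mcsp$ has size at least
$2^{N/c^k}$.
\end{corollary}

{\bf Proof.}
Let $s=\lfloor N/(2n)\rfloor$, so that $s\log s\geq N/3$ and $\log s\geq n/2$.
If $k\leq(\log\log s)/3$, apply Theorem \ref{th:fixed} with $\eta=1/2$.
Otherwise $n\leq2\cdot8^k$, and Theorem \ref{th:log} gives the bound.
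$\blacksquare$

Our last result places no bound on repetition. In a \emph{deterministic}
branching program, every inner vertex queries a variable and has one outgoing
edge for each answer, and every sink is marked as accepting or rejecting. The
\emph{length} of the program is the number of edges on its longest path. A
random access machine with time $t\geq N$ and space $S$ yields a program of
length $t$ and size $2^{O(S+\log t)}$.

\begin{theorem}\label{th:time}
For every $k\geq1$ and $0<\sigma<1$ there is $\delta>0$ such that, for all
sufficiently large $n$, every deterministic branching program of length at
most $kN$ for $\mcsp[\lfloor\sigma N/n\rfloor]$ has size at least
$2^{\delta N}$.
\end{theorem}

Section \ref{sec:time} contains the proof of Theorem \ref{th:time}.

\section{Proof of Theorem \ref{th:pairing}}\label{sec:pairing}
A uniformly random pairing has the first property, but its description takes
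about $T\log T$ bits, which is more than the copies save. We use a random
pairing described by only $2(T/D)\log D$ bits. It consists of a step along an
expander placed between two local shifts, the arrangement used in the zig-zag
product \cite{RVW}. Expansion bounds the expected number of exposed copies.
Independence of the shifts provides the concentration needed for a union bound
over the boxes.

\begin{proposition}[{\bf Gabber and Galil \cite{GG}; see \cite[Section 8]{HLW}}]
\label{prop:exp}
There is a constant $\lambda_0<1$ such that, for every $q$, there are eight
affine permutations of $\mathbb{Z}_q^2$ whose average permutation matrix is
symmetric and has norm at most $\lambda_0$ on the vectors orthogonal to the
constant vector.
\end{proposition}

Write $D=8^p$, and let $\Gamma_e$, for $e\in\mathbb{Z}_D$, be the $D$
compositions of $p$ of these permutations. For
$f:\mathbb{Z}_q^2\to\mathbb{R}$ put
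$(Af)(w)=D^{-1}\sum_e f(\Gamma_e(w))$. On the vectors orthogonal to the
constant vector, $A$ has norm at most $\lambda=\lambda_0^p$. We choose the
constant $a$ so that $D\geq(4k/\varepsilon)^a$ implies
$\lambda\leq\varepsilon/(4k)$.

Using mixed-radix notation, identify each of $\copies$ and $\{0,\dots,T-1\}$
with $\mathbb{Z}_q^2\times\mathbb{Z}_D$. For functions
$\varphi,\psi:\mathbb{Z}_q^2\to\mathbb{Z}_D$, let $h$ be the composition, in
the order listed, of the maps
\[
(w,e)\mapsto(w,e+\varphi(w)),\quad
(w,e)\mapsto(\Gamma_e(w),e),\quad
(w,e)\mapsto(w,e+\psi(w)).
\]
Each of them is a bijection, so $h$ is a pairing.

\begin{lemma}\label{lem:exposed}
Let $B\in{\bf B}$, and let all the values of $\varphi$ and $\psi$ be uniform
and independent. The probability that $B$ exposes more than $\varepsilon T$
copies is at most $\exp(-\varepsilon^2T/(4D))$.
\end{lemma}

{\bf Proof.}
For a view $S_j$, put $S'_j=S_j\cap\copies$ and
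$S''_j=S_j\cap\{0,\dots,T-1\}$. Let $\alpha_j(w)$ and $\beta_j(w)$ be the
fractions of $e\in\mathbb{Z}_D$ with $(w,e)\in S'_j$ and $(w,e)\in S''_j$,
respectively. These fractions lie in $[0,1]$, so
$D\|\alpha_j\|_2^2\leq|S'_j|$ and $D\|\beta_j\|_2^2\leq|S''_j|$.

The image of a fixed copy $(w,e)$ is distributed as $(\Gamma_{e'}(w),e'')$,
with $e'$ and $e''$ uniform and independent. It belongs to $S''_j$ with
probability $(A\beta_j)(w)$. Separating the constant components of $\alpha_j$
and $\beta_j$, we obtain
\[
\Ex\,|h(S'_j)\cap S''_j|
=D\langle\alpha_j,A\beta_j\rangle
\leq\frac{|S'_j||S''_j|}{T}+\lambda\sqrt{|S'_j||S''_j|}.
\]
We have $|S''_j|\leq b$, $\sum_j|S'_j|\leq kT$ and $\sum_j|S''_j|\leq kT$.
Summing over $j$ and using the Cauchy--Schwarz inequality, we see that the
expected number of exposed copies is at most
\[
kb+\lambda kT\leq\varepsilon T/2 .
\]

Changing $\varphi(w)$ affects only the images of the $D$ copies $(w,\cdot)$.
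Changing $\psi(w)$ affects only the images of the $D$ copies that are mapped
to $(w,\cdot)$. Thus the number of exposed copies is a function of
$2q^2=2T/D$ independent variables, each of which can change it by at most $D$.
By McDiarmid's inequality, it exceeds its mean by $\varepsilon T/2$ with
probability at most
\[
\exp\left(-\frac{2(\varepsilon T/2)^2}{(2T/D)D^2}\right)
=\exp\left(-\frac{\varepsilon^2T}{4D}\right).
\]
$\blacksquare$

{\bf Proof of Theorem \ref{th:pairing}.}
Since $|{\bf B}|\leq2^{\varepsilon^2T/(4D)}$, Lemma \ref{lem:exposed} and the
union bound give $\varphi$ and $\psi$ for which the first property holds.

To evaluate $h$, we look up one value of $\varphi$ and one value of $\psi$.
This takes $2\log D$ lookup circuits for strings of length $T/D\geq\sqrt T$.
The conversions of notation and the $p\leq\log T$ affine steps take
$(\log T)^{O(1)}$ gates. By Lemma \ref{lem:lookup}, $h$ has a circuit of size
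\[
O\left(\frac{T\log D}{D\log T}\right)+(\log T)^{O(1)}
=O\left(\frac{T}{\sqrt D\,\log T}\right).
\]

Let $x\in V_\emptyset$. Given a position $i$, a circuit for $x$ outputs $0$ if
$i\geq M$. Otherwise it computes $i'=i$ if $i<L$ and $i'=h(i)$ if $i\geq L$,
and passes $i'$ to a single lookup circuit for $x_0\dots x_{L-1}$. The
comparisons and selections take $O(n)$ gates. This proves the second property.
$\blacksquare$

\section{Proof of Theorem \ref{th:release}}\label{sec:release}
We first find many pairs whose two members can be assigned to two different
parties. Dividing the segments of a computation between two parties is a
standard step, which goes back to Alon and Maass \cite{AM}; see also
\cite{BRS,BSSV}.

Colour the views of $B$ red or blue, uniformly and independently. Let $Q$
consist of the copies $v\in W$ such that all the views containing $v$ are red
and all the views containing $h(v)$ are blue. For $v\in W$ these two
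collections of views are disjoint and have at most $k$ members each. Hence
$v\in Q$ with probability at least $4^{-k}$. Fix a colouring with
$|Q|\geq4^{-k}|W|$. No view meets both $Q$ and $h(Q)$.

Write a table as $(y,y',z)$, where $y=(x_v)_{v\in Q}$,
$y'=(x_{h(v)})_{v\in Q}$, and $z$ consists of the remaining entries. For fixed
$z$, the tests on the red views depend only on $y$, and the tests on the blue
views depend only on $y'$. So there are sets $Y_z,Y'_z\subseteq\{0,1\}^Q$ such
that
\[
(y,y',z)\in B\quad\Longleftrightarrow\quad y\in Y_z\text{ and }y'\in Y'_z .
\]
Let $P\subseteq\copies\setminus Q$. The distribution of $z$ is the same under
$\mu_P$ and $\mu_{P\cup Q}$. Given $z$, the strings $y$ and $y'$ are uniform
and equal under $\mu_P$, and they are uniform and independent under
$\mu_{P\cup Q}$. Denoting density in $\{0,1\}^Q$ by $\nu$, we get
\[
\mu_P(B)=\Ex_z\,\nu(Y_z\cap Y'_z),\qquad
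\mu_{P\cup Q}(B)=\Ex_z\,\nu(Y_z)\nu(Y'_z).
\]

{\bf Proof of the first statement.}
By the Cauchy--Schwarz inequality,
\[
\mu_{P\cup Q}(B)\geq\Ex_z\,\nu(Y_z\cap Y'_z)^2\geq\mu_P(B)^2 .
\]
$\blacksquare$

{\bf Proof of the second statement.}
With probability at least $\delta/2$ over $z$, we have
$\nu(Y_z)\nu(Y'_z)\geq\delta/2$, and then both factors are at least
$\delta/2$. Fix such a $z$ and put $t=2\sqrt{N\log(4/\delta)}$. By the third
statement of Lemma \ref{lem:conc}, the strings at distance more than $t$ from
$Y_z$ have density less than $\delta/4$. Hence at least a $\delta/4$ fraction
of all strings $y'$ belong to $Y'_z$ and are within distance $t$ of some
$y\in Y_z$. For each of them, the table $(y',y',z)\in V_P$ is within distance
$t$ of $(y,y',z)\in B$. These tables have total probability at least
$(\delta/2)(\delta/4)$ under $\mu_P$.
$\blacksquare$

\section{Proof of Theorem \ref{th:time}}\label{sec:time}
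Lemma \ref{lem:brs} is not available for programs of linear length. In its
place we use the following qualitative form of the rectangle theorem for such
programs.

\begin{proposition}[{\bf Ajtai \cite{Ajtai}; Beame, Saks, Sun and Vee \cite{BSSV}}]
\label{prop:rect}
For every $k'\geq1$ and $\varepsilon>0$ there is $\theta>0$ such that the
following holds for all sufficiently large $M$. Suppose that a deterministic
branching program on $M$ Boolean variables has length at most $k'M$ and size
at most $2^{\theta M}$, and accepts at least half of the inputs. Then there
are
\begin{itemize}
\item an integer $m\geq\theta M$ and disjoint sets $I_1,I_2$ of at least $m$
variables each,
\item an assignment $z$ to the remaining variables, and
\item sets $Y_i\subseteq\{0,1\}^{I_i}$ of density at least
$2^{-\varepsilon m}$, for $i=1,2$,
\end{itemize}
such that all the inputs in $Y_1\times Y_2\times\{z\}$ are accepted.
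\end{proposition}

We apply this to the rejected tables and find an easy table in the resulting
rectangle. The sets $I_1$ and $I_2$ may be too expensive to describe, so the
circuit will not refer to them. Instead we partition the positions into lines,
most of which meet both sets, and choose a table whose parity is even on
almost every line.

{\bf Proof of Theorem \ref{th:time}.}
Let $s=\lfloor\sigma N/n\rfloor$ and let $\gamma$ be as in Lemma
\ref{lem:lookup}. Choose $K\geq2$ with $2e^{1-K}\leq\gamma/2$, and put
$\varepsilon=\gamma^2/(48K)$. Let $\theta$ be given by Proposition
\ref{prop:rect} for $k'=\lceil k/\sigma\rceil$ and $\varepsilon$. Set
\[
\beta=\min\{\theta/(6K),\,1-\sigma\},\qquad M=\lfloor(1+\beta)\sigma N\rfloor .
\]
Then $\sigma N\leq M\leq N$ for large $n$. We show that the program has size
more than $2^{\theta M}$, which proves the theorem with $\delta=\theta\sigma$.

Assume otherwise, and substitute zeros for the entries at positions $i\geq M$.
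The program accepts at most $2^{\sigma N+O(N/n)}$ tables, so it rejects at
least half of $\{0,1\}^M$. Exchange acceptance and rejection, and apply
Proposition \ref{prop:rect}. We obtain $m,I_1,I_2,z,Y_1,Y_2$ such that
\begin{equation}\label{eq:hard}
C(x)>s\quad\text{for all }x\in Y_1\times Y_2\times\{z\}.
\end{equation}

Put $w=\lceil KM/m\rceil$ and $t=\lfloor M/w\rfloor$. Then $w\leq2K/\theta$
and $m/(3K)\leq t\leq m/K$. Arrange the first $wt$ positions in $w$ rows of
length $t$, indexed by $(j,u)$ with $0\leq j<w$ and $u\in\mathbb{Z}_t$. Fewer
than $w$ of the $M$ positions are left over. For shifts
$r_0,\dots,r_{w-1}\in\mathbb{Z}_t$, the \emph{line} with index $u$ is
$\{(j,u+r_j):0\leq j<w\}$. The $t$ lines partition the array.

For uniform independent shifts, a given line misses $I_i$ with probability
\[
\prod_{j<w}\left(1-\frac{|I_i\cap\text{row }j|}{t}\right)
\leq\exp\left(-\frac{m-w}{t}\right)\leq e^{1-K}.
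\]
So we can fix the shifts in such a way that the set $G$ of lines meeting both
$I_1$ and $I_2$ has size at least $(1-\gamma/2)t$.

Let $\pi(x)\in\{0,1\}^t$ list the parities of $x$ on the lines. For
$x=(y_1,y_2,z)$, its restriction to $G$ has the form
$\pi_1(y_1)\oplus\pi_2(y_2)\oplus g$. Here $g$ depends only on $z$, and
$\pi_i:\{0,1\}^{I_i}\to\{0,1\}^G$ is linear. Each $\pi_i$ is onto, because the
lines of $G$ are disjoint and all meet $I_i$. Hence $\pi_1(Y_1)$ and
$\pi_2(Y_2)\oplus g$ have density at least $2^{-\varepsilon m}$. By Lemma
\ref{lem:conc}, their distance is at most
\[
2\sqrt{t\varepsilon m}\leq2t\sqrt{3K\varepsilon}=\gamma t/2 .
\]
Consequently, there is $x\in Y_1\times Y_2\times\{z\}$ such that $\pi(x)$ has
at most $\gamma t$ ones.

We construct a circuit for this $x$. Given a position $(j,u)$, it computes the
index $u-r_j$ of the line through that position. It finds the entries of this
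line in rows $1,\dots,w-1$, using one lookup circuit for each row. It then
looks up the parity of the line in $\pi(x)$, which determines the entry in row
$0$, and outputs the requested entry. The arithmetic, the leftover positions
and the test for positions $i\geq M$ take $n^{O(1)}$ gates. Since
$\log t=n-O(1)$ and $t\geq\theta M/(3K)\geq2\beta M$, Lemma \ref{lem:lookup}
gives
\begin{multline*}
C(x)\leq(w-1)\Lambda(t)+\frac{t}{2\log t}+n^{O(1)}
\leq(1+o(1))\frac{M-t/2}{n}\\
\leq(1+o(1))(1-\beta^2)\frac{\sigma N}{n}.
\end{multline*}
For large $n$ this is less than $s$, contradicting \eqref{eq:hard}.
$\blacksquare$

\appendix
\section{Proofs of auxiliary lemmas for Section \ref{sec:prelim}}
{\bf Proof of Lemma \ref{lem:lookup}.}
Let $2^m$ be the largest power of $2$ not exceeding $t/\log t$, so that
$m=\log t-O(\log\log t)$. Cut $y$ into $\lceil t/2^m\rceil=O(\log t)$ pieces
of length $2^m$, padding the last piece. By Lupanov's bound, circuits for all
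the pieces have total size at most $(1+O(\log m/m))(t+2^m)/m$. Feed them the
$m$ least significant bits of $i$, and use the remaining bits to select an
output with $O(\log^2t)$ further gates. This proves the first statement.

For the second, pad $y$ with zeros to length $2^m$, where $t\leq2^m<2t$.
Choose $\gamma$ so small that the third statement of Proposition
\ref{prop:circuits} gives size at most $2^m/(4m)$ for large $m$. This is at
most $t/(2\log t)$.
$\blacksquare$

{\bf Proof of Lemma \ref{lem:brs}.}
For vertices $u$ and $v$, let $X(u,v)$ be the set of variables that occur on
at least one path from $u$ to $v$. Consider a start-end path, and let $u_1$ be
the start vertex. Given $u_j$, stop if $|X(u_j,end)|<b$. Otherwise, let
$e_j=(v_j,u_{j+1})$ be the first edge of the path after $u_j$ with
$|X(u_j,u_{j+1})|\geq b$. Note that $|X(u_j,v_j)|<b$. We call the resulting
sequence $e_1,\dots,e_r$ the \emph{trace} of the path.

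A variable belongs to at most $k$ of the sets
\[
X(u_1,u_2),\ \dots,\ X(u_r,u_{r+1}),\ X(u_{r+1},end).
\]
Indeed, paths witnessing its membership in these sets can be joined into one
start-end path. The first $r$ sets have at least $b$ elements each, so
$r\leq kM/b$. Hence there are at most $|Z|^{kM/b}$ traces.

Fix a trace, and let $B$ be the set of inputs that satisfy some start-end path
through $e_1,\dots,e_r$. For $j\leq r$, let $S_j$ be $X(u_j,v_j)$ together
with the variable of $e_j$, if there is one. Let $S_{r+1}=X(u_{r+1},end)$.
These sets have size at most $b$ and are contained in the respective sets
displayed above. An input belongs to $B$ if and only if it passes the
following tests. For each $j\leq r$, it satisfies some path from $u_j$ to
$v_j$ and the label of $e_j$, if any. It also satisfies some path from
$u_{r+1}$ to the end. The $j$-th test depends only on $S_j$, so $B$ is a
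$(k,b)$-box. The union of these boxes over all traces is the set accepted by
$Z$.
$\blacksquare$

\end{document}
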